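\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\bbR{{\mathbb R}}
\newcommand\bbS{{\mathbb S}}
\newcommand\calK{{\mathcal K}}
\newcommand\calE{{\mathcal E}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\p{\partial}
\newcommand\e{\epsilon}
\newcommand\ric{\operatorname{Ric}}

\begin{document}
\title[Null splitting without null completeness]
{Observer horizons and null splitting theorems without null completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The null splitting theorem of Galloway \cite{G2} concerns spacetimes that contain a \emph{null line}, that is, an inextendible achronal null geodesic $\eta$. If the spacetime obeys the null energy condition and is null geodesically complete, then $\eta$ lies in a smooth closed achronal totally geodesic null hypersurface. The proof applies a maximum principle to the boundaries $\p I^\pm(\eta)$, and it needs their generators to be complete. This requirement persists in the later versions with weighted or integrated curvature conditions \cite{WW, LOW, GG}. It also appears in recent work on Bartnik's splitting conjecture \cite{Ba}, where null completeness is added to the timelike completeness that the conjecture assumes; see \cite{GLO} and \cite[Theorem 8.5]{Mi}.

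In this paper we prove that the conclusion of the null splitting theorem holds in every globally hyperbolic, \emph{timelike} geodesically complete spacetime obeying the null energy condition (Theorem~\ref{th:split}). No null geodesic, not even $\eta$, is assumed to be complete. In fact it is enough that the Lorentzian distance diverge along the two ends of $\eta$, and at either end this may be exchanged for Galloway's hypothesis (Theorem~\ref{th:general}). It follows that Bartnik's conjecture holds under the null generic condition (Corollary~\ref{cor:bartnik}); the full conjecture is not settled here. The method also shows that the hypotheses of Penrose's singularity theorem force timelike geodesic incompleteness (Corollary~\ref{cor:penrose}). Burgos, Garc\'ia-Heveling and Graf \cite{BGG} obtained timelike incompleteness from a trapped surface under conditions on the timelike Ricci and sectional curvatures.

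The new ingredient is an area theorem. In a globally hyperbolic spacetime obeying the null energy condition, the horizon of any observer with infinite proper time has nonnegative null mean curvature (Theorem~\ref{th:area}). Earlier area theorems assume complete generators or a predictability condition, such as a suitable conformal completion \cite{CDGH, JP}. Minguzzi \cite[\S1.3]{Mi} reports one for a particular horizon in timelike complete spacetimes with compact Cauchy surfaces, under the strong energy condition. Our area theorem gives the mean curvature inequality only in a viscosity sense. We therefore also extend the maximum principle of \cite{G2} to that sense, and drop its lower bound on second fundamental forms (Theorem~\ref{th:max}). This step combines the semiconvexity of horizons \cite{CDGH} with standard viscosity methods \cite{CIL}.

It is natural to ask for more. The splitting theorem for timelike lines is known in three forms: for globally hyperbolic, timelike complete spacetimes \cite{E}; for globally hyperbolic spacetimes in which only the line is complete \cite{G1}; and for timelike complete spacetimes with no causality assumption \cite{N}. Theorem~\ref{th:split} is the null analogue of the first. We show that the null analogues of the other two are false. In particular, in every dimension $n\ge3$ we construct a globally hyperbolic spacetime which obeys the strong energy condition and has a complete null line, but contains no totally geodesic null hypersurface (Theorem~\ref{th:example}).

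Section 2 treats the maximum principle and Section 3 the area theorem. Section 4 contains the splitting theorems and their applications, and Section 5 the counterexamples. We use standard causal theory as in \cite{BEE, ON}. Results in \cite{G2} are numbered as in the arXiv version.

\section{The maximum principle in the contact sense}

\subsection{Null hypersurfaces}
Throughout, $M$ is a smooth connected spacetime of dimension $n\ge3$, with metric $g=\la\,,\ra$ and Lorentzian distance $d$, and $m=n-2$. The null (resp., strong) energy condition requires $\ric(X,X)\ge0$ for all null (resp., timelike) vectors $X$.

Along an affinely parameterized generator of a smooth null hypersurface, with tangent $K$, the null Weingarten map $b$ and the null mean curvature $\theta=\operatorname{tr}b$ satisfy
\begin{equation}\label{eq:ray}
b'+b^2+R=0,\qquad \theta'=-\ric(K,K)-|b|^2,
\end{equation}
where $R=R(\cdot,K)K$ mod $K$. The hypersurface is \emph{totally geodesic} if $b\equiv0$.

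By a \emph{surface} we mean a smooth spacelike submanifold $\Sigma$ of codimension two. For a future null normal $K$ of $\Sigma$ put $\theta_\Sigma(K)=-\sum_i\la K,\nabla_{e_i}e_i\ra$, where $\{e_i\}$ is an orthonormal frame of $\Sigma$. Under the null energy condition, \eqref{eq:ray} has two standard consequences.
\begin{enumerate}
\item[(A)] Suppose $\theta_\Sigma(K)\le-\kappa<0$ at $p$, and $\exp_p(LK)$ exists for some $L>m/\kappa$. Then this point lies in the chronological future of every neighborhood of $p$ in $\Sigma$ \cite[Propositions 10.43 and 10.48]{ON}.
\item[(B)] Suppose the null geodesic $\exp_q(s\xi)$ has no point conjugate to $q$ for $0<s<\ell$. Let $J_1,\dots,J_m$ be Jacobi fields with $J_i(0)=0$ and with the $J_i'(0)$ orthonormal and orthogonal to $\xi$. Then $(\det\la J_i,J_j\ra)^{1/2}\le\ell^m$ at $s=\ell$. (The $m$th root of the left side is concave in $s$.)
\end{enumerate}

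We recall some notions from \cite[\S3.1]{G2}. A \emph{$C^0$ future null hypersurface} is a locally achronal topological hypersurface $S$ ruled by null geodesics, its \emph{generators}, which have no future end point in $S$. Their future directed tangents are the \emph{semi-tangents} of $S$. Each $p\in S$ has arbitrarily small neighborhoods $U$ in which $S$ is closed and achronal, with $U\setminus S=I^+(S\cap U,U)\cup I^-(S\cap U,U)$. A set lies \emph{to the future side} of $S$ near $p$ if its intersection with such a $U$ is contained in $J^+(S\cap U,U)$. If $p$ is an interior point of a generator, then up to scale the semi-tangent at $p$ is unique, and the semi-tangents at nearby points are close to it \cite[Lemma 3.1]{G2}. Past null hypersurfaces are defined time-dually.

A surface $\Sigma$ \emph{touches $S$ from the future at $p$} if $p\in\Sigma\cap S$ and $\Sigma$ lies to the future side of $S$ near $p$. By achronality, every semi-tangent at $p$ is then normal to $\Sigma$.

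\begin{Def}\label{def:contact}
A $C^0$ future null hypersurface $S$ has $\theta\ge0$ \emph{in the contact sense} if $\theta_\Sigma(K)\ge0$ whenever $\Sigma$ touches $S$ from the future at a point $p$ and $K$ is a semi-tangent at $p$. For a $C^0$ past null hypersurface, $\theta\le0$ in the contact sense is defined time-dually.
\end{Def}

\subsection{Graphs}\label{sec:graphs}
Let $K$ be a future null normal of a surface $\Sigma$ at $p$. Choose coordinates $(t,x,y)\in\bbR\times\bbR^m\times\bbR$ centered at $p$, with $\p_t$ future timelike and $\Sigma=\{t=y=0\}$. Then $K$ is transverse to the timelike hypersurface $P=\{y=0\}$, and we arrange that $dy(K)>0$. We call such coordinates \emph{adapted}. We normalize future null vectors $X$, including $K$, by $\la X,\p_t\ra=-1$.

If $x$, $\phi$ and $D\phi$ are small, the graph $\{(\phi(x),x,0)\}$ is a surface with exactly one null normal $K_\phi$ close to $K$. Its tangent vectors are $\p_i+\p_i\phi\,\p_t$, so its null mean curvature with respect to $K_\phi$ is
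\begin{equation}\label{eq:op}
\theta[\phi]=a^{ij}(x,\phi,D\phi)\,\p_{ij}\phi+a^0(x,\phi,D\phi).
\end{equation}
Here the coefficients are smooth and $a^{ij}$ is the inverse of the induced metric. Thus $\theta[\,\cdot\,]$ is uniformly elliptic in the range considered.

Fix a small convex neighborhood $U$ of $p$, and $s_0>0$ such that $\exp_p(sK)\in U$ for $0\le s\le s_0$. Let $\calK$ be a small open neighborhood of $K$ in the space of normalized null vectors based on $P$. The following is a local, uniform version of the semiconvexity theorem of \cite{CDGH}.

\begin{lem}\label{lem:semi}
If $\calK$ and the ball $B\subset\bbR^m$ about $0$ are small enough, there is a constant $\Lambda>0$ with the following property. Let $u$ be a function on $B$ whose graph lies in a set $A$ that is achronal in $U$. Suppose each point $z$ of the graph is the base of some $X\in\calK$ with $\exp_z(s_0X)\in A$. Then $u+\frac\Lambda2|x|^2$ is convex. If a smooth function $\phi$ touches $u$ from above at the point $z$ of the graph, then $K_\phi=X$ at $z$ for every such $X$.
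\end{lem}

\begin{proof}
Near $p$, the past light cone in $U$ of $\exp_z(s_0X)$ is a smooth null hypersurface, transverse to $\p_t$ and depending smoothly on $X\in\calK$. It meets $P$ in the graph of a function $\phi_X$ on $B$. This function is $C^1$-small, satisfies $|D^2\phi_X|\le\Lambda$, and has $K_{\phi_X}=X$ at $z$. Since $A$ is achronal, $\phi_X\le u$, with equality at $z$. So $u+\frac\Lambda2|x|^2$ is a supremum of convex functions. If $\phi$ touches $u$ from above at $z$, then $D\phi=D\phi_X$ there.
\end{proof}

Suppose $p$ is an interior point of a generator of a $C^0$ future null hypersurface $S$, with tangent $K$. Each nearby $t$-line meets $S$ exactly once, so $S\cap P$ is locally the graph of a continuous function, and Lemma~\ref{lem:semi} applies to it.

Recall that $S$ has $\theta\ge0$ \emph{in the support sense} \cite[Definition 3.2]{G2} if, for all $p\in S$ and $\e>0$, some $C^2$ null hypersurface through $p$ lies to the past side of $S$ near $p$ and has $\theta\ge-\e$ at $p$. Here null normals have unit length in a fixed Riemannian metric.

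\begin{lem}\label{lem:support}
In Definition~\ref{def:contact} it suffices to consider interior points of generators. If $S$ has $\theta\ge0$ in the support sense, then it has $\theta\ge0$ in the contact sense.
\end{lem}

\begin{proof}
Suppose $\Sigma$ touches $S$ from the future at $p$ and $\theta_\Sigma(K)<0$. Extend $K$ to a null normal field and move $\Sigma$ a short affine distance $s$ along it. The new surface touches $S$ from the future at the interior point $\exp_p(sK)$, and its null mean curvature there is still negative. This proves the first statement.

Now let $p$ be an interior point, and use coordinates adapted to $\Sigma$. A support hypersurface at $p$ has normal $K$ \cite[Lemma 3.3]{G2}. It meets $P$ in the graph of a function $\phi\le0$ with $\phi(0)=0$. By \eqref{eq:op}, $\theta_\Sigma(K)=\theta[0](0)\ge\theta[\phi](0)\ge-C\e$, where $C$ depends only on the normalization of $K$. Let $\e\to0$.
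\end{proof}

We shall also use Jensen's lemma in quantitative form; cf.\ \cite[Lemma A.3]{CIL}. We write $|E|$ for the Lebesgue measure of $E$.

\begin{lem}\label{lem:jensen}
Let $v+\frac\Lambda2|x|^2$ be convex near the closure of a ball $B\subset\bbR^m$ of radius $r$, and let $0<2\delta r<\max_{\overline B}v-\max_{\p B}v$. Let $E$ be the set of points at which $v-\xi\cdot x$ attains its maximum over $\overline B$ for some $|\xi|\le\delta$. Then $E$ is a compact subset of $B$, and $|E|\ge\Lambda^{-m}|B_\delta|$.
\end{lem}

\begin{proof}
The condition on $\delta$ excludes maxima on $\p B$. If $v$ is smooth, then $Dv$ maps $E$ onto $\overline B_\delta$ and $-\Lambda\le D^2v\le0$ on $E$, so the area formula gives the bound. In general, apply this to a sequence of mollifications of $v$. A point lying in infinitely many of the corresponding sets lies in $E$.
\end{proof}

\subsection{The maximum principle}
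By Lemma~\ref{lem:support}, the next theorem contains \cite[Theorem 3.4]{G2}.

\begin{thm}\label{th:max}
Let $S_1$ be a $C^0$ future null hypersurface and $S_2$ a $C^0$ past null hypersurface. Suppose that
\begin{enumerate}
\item[(1)] $p\in S_1\cap S_2$, and $S_2$ lies to the future side of $S_1$ near $p$;
\item[(2)] $S_1$ has $\theta\ge0$ and $S_2$ has $\theta\le0$, both in the contact sense.
\end{enumerate}
Then near $p$ the two hypersurfaces are equal and smooth, and $\theta=0$.
\end{thm}

\begin{proof}
We work in a small neighborhood of $p$. By (1) and achronality, a past directed generator of $S_2$ issuing from a point of $S_1$ stays in $S_1$. Likewise, a future directed generator of $S_1$ issuing from a point of $S_2$ stays in $S_2$. The two cannot form a corner, so $p$ is an interior point of a common generator. Let $K$ be its tangent.

In coordinates adapted to a surface normal to $K$, the sets $S_i\cap P$ are graphs of functions $u_1\le u_2$ on a small ball $B$, with $u_1(0)=u_2(0)$. By Lemma~\ref{lem:semi} and its time dual, $u_1$ and $-u_2$ are semiconvex with constant $\Lambda$ and have small gradients. By Alexandrov's theorem they are twice differentiable almost everywhere. Testing (2) with perturbed Taylor polynomials gives $\theta[u_1]\ge0\ge\theta[u_2]$ at all points where both are twice differentiable.

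Suppose that $v=u_1-u_2\le0$ does not vanish identically. Then there is a closed ball $\overline B_R(x_0)\subset B$ on which $v<0$ except at a single boundary point $x_1$, where $v=0$. Let $B'\Subset B$ be a ball about $x_1$ of radius less than $R/2$, and put
\[
\beta=e^{-\alpha|x-x_0|^2}-e^{-\alpha R^2}.
\]
Given $\alpha>0$, choose $\e>0$ so small that $v+\e\beta<0$ on $\p B'$ and $\e|D^2\beta|\le1$. The function $v+\e\beta$ vanishes at $x_1$. By Lemma~\ref{lem:jensen} there are $\xi_k\to0$, and maximum points $z_k\in B'$ of $v+\e\beta-\xi_k\cdot x$, at which both $u_i$ are twice differentiable. At $z_k$,
\[
|v|\le\e|\beta|+o(1),\qquad Dv=-\e D\beta+o(1),\qquad D^2v\le-\e D^2\beta .
\]
In particular $-\Lambda\le D^2u_1\le D^2u_2+1\le\Lambda+1$, so both Hessians are bounded. Since $|z_k-x_0|\ge R/2$, we obtain
\begin{align*}
0\le\theta[u_1]-\theta[u_2]&\le a^{ij}\p_{ij}v+C(|v|+|Dv|)\\
&\le-\e\, e^{-\alpha|z_k-x_0|^2}\,(c\alpha^2-C\alpha-C)+o(1),
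\end{align*}
with $c,C>0$ independent of $\alpha$ and $\e$. For large $\alpha$ this is a contradiction.

Hence $u=u_1=u_2$ is both semiconvex and semiconcave, so it is $C^{1,1}$, and $\theta[u]=0$ almost everywhere. By elliptic regularity \cite[Theorem 9.19]{GT}, $u$ is smooth. The null geodesics through its graph in the direction $K_u$ form a smooth null hypersurface near $p$. By the first paragraph this hypersurface lies in $S_1\cap S_2$, so it agrees with both near $p$. Applying (2) to its cross sections gives $\theta=0$.
\end{proof}

\section{The area theorem for observer horizons}

An \emph{observer} is a piecewise smooth future directed timelike curve $\gamma:[0,\infty)\to M$ parameterized by proper time. It need not be a geodesic. Its \emph{horizon} is $\p I^-(\gamma)$. If $M$ is globally hyperbolic, then $\gamma$ eventually leaves every compact set, and the usual limit curve argument shows that a nonempty horizon is a $C^0$ future null hypersurface.

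\begin{thm}\label{th:area}
In a globally hyperbolic spacetime obeying the null energy condition, the horizon of every observer has $\theta\ge0$ in the contact sense.
\end{thm}

The idea is as follows. Light from just inside the horizon must reach the observer ever more strongly redshifted, since finitely much time at the source is spread over infinite proper time. If the horizon were contracting, much of this light would also arrive within bounded affine distance. The two facts together would make a source of fixed area fill more than the observer's whole sky. To find such a source we slide paraboloids, as in the Alexandrov--Bakelman--Pucci method.

\medskip\noindent{\it Proof of Theorem \ref{th:area}.}
Put $F=I^-(\gamma)$ and $S=\p F$. If the theorem fails, then by Lemma~\ref{lem:support} some surface $\Sigma$ touches $S$ from the future at an interior point $p$ of a generator, with $\theta_\Sigma(K)<0$. We use adapted coordinates and the notation of Section~\ref{sec:graphs}. Near $p$, the set $S\cap P$ is the graph of a function $u\le0$ with $u(0)=0$.

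Choose $s_0$ and $\calK$ so small that $y>0$ along $\exp(sX)$ for $0<s\le s_0$ and $X\in\calK$. By strong causality we may shrink $\calK$ so that its base points lie in a causally convex set containing none of the points $\exp(s_0X)$. Then every null geodesic has at most one point at which its normalized tangent belongs to $\calK$.

For a small ball $B$ about $0$ and large $\tau$, the set $\p I^-(\gamma(\tau))$ meets $P$ over $\overline B$ in the graph of a continuous function $u_\tau$. These functions increase to $u$, uniformly by Dini's theorem. By global hyperbolicity, each point $z=(u_\tau(x),x,0)$ is joined to $\gamma(\tau)$ by at least one null geodesic
\[
c(s)=\exp_z(sX),\qquad0\le s\le L,
\]
with $X$ normalized, and $c$ lies in $\p I^-(\gamma(\tau))$. We call $c$ a \emph{signal from $x$}. Its \emph{frequency} is
\[
\lambda=-\la c'(L),\gamma'(\tau)\ra>0 .
\]
We only consider signals at times $\tau$ at which $\gamma$ is smooth, except in the next paragraph, where $\lambda$ plays no role.

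If $B$ is small and $\tau$ is large, every signal has $X\in\calK$. Otherwise, passing to a limit, we would find a null geodesic segment in $\overline F$ leaving $p$ in a direction other than $K$. It would form a corner with the generator arriving at $p$, and the earlier points of that generator would lie in $I^-(\overline F)=F$, which is absurd. Also $L>s_0$ for large $\tau$. So Lemma~\ref{lem:semi} applies to the functions $u_\tau$, with $\Lambda$ independent of $\tau$. The constants below are also independent of $\tau$.

\smallskip\noindent{\it Step 1: Many signals are short.}
Since $\theta[0](0)<0$, there are $\e,\kappa>0$ such that $\theta[\phi](x)\le-\kappa$ whenever $|x|$, $|\phi(x)|$, $|D\phi(x)|$ and $|D^2\phi(x)|$ are at most $2\e$. Choose $r\le\min(\e,\frac12)$ with $\overline B_r\subset B$ and $|u|\le\e$ on $B_r$. The function $u_\tau-\e|x|^2$ is at most $-\e r^2$ on $\p B_r$. For large $\tau$ it exceeds $-\e r^2/2$ at $0$.

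Lemma~\ref{lem:jensen}, with $\delta=\e r/4$, now gives compact sets $E_\tau\subset B_r$ with $|E_\tau|\ge2a$ for some constant $a>0$. At each $x\in E_\tau$, a paraboloid $\phi$ with $\theta[\phi](x)\le-\kappa$ touches $u_\tau$ from above. By Lemma~\ref{lem:semi}, every signal from $x$ has initial tangent $K_\phi$. Near $z$ the graph of $\phi$ avoids $I^-(\gamma(\tau))$. Hence, by (A),
\begin{equation}\label{eq:short}
L\le m/\kappa\qquad\text{for every signal from a point of }E_\tau .
\end{equation}

\smallskip\noindent{\it Step 2: The frequency bounds the growth of $u_\tau$.}
Define the Borel function
\[
G_\tau(x)=\liminf_{j\to\infty}j\,\big(u_{\tau+1/j}(x)-u_\tau(x)\big)\ge0 .
\]
We claim that
\begin{equation}\label{eq:red}
G_\tau(x)\ge\lambda\qquad\text{for every signal from }x .
\end{equation}
Let $\mu<\lambda$. Let $V_0,V_1$ be the parallel fields along $c$ with $V_0(0)=\mu\p_t$ and $V_1(L)=\gamma'(\tau)$, and put $V=(1-s/L)V_0+(s/L)V_1$. Take a variation $c_\sigma$ of $c$ with variation field $V$, running from $(u_\tau(x)+\mu\sigma,x,0)$ to $\gamma(\tau+\sigma)$. At $\sigma=0$,
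\[
\p_\sigma\la c_\sigma',c_\sigma'\ra=2\la V',c'\ra=2(\mu-\lambda)/L<0 .
\]
So $c_\sigma$ is timelike for small $\sigma>0$, and $u_{\tau+\sigma}(x)>u_\tau(x)+\mu\sigma$. This proves \eqref{eq:red}.

\smallskip\noindent{\it Step 3: The observer's sky has fixed area.}
Let $q=\gamma(\tau)$, and let $\bbS$ be the set of past null vectors $\xi\in T_qM$ with $\la\xi,\gamma'(\tau)\ra=1$. This is a round unit $m$-sphere. Let $\bbS'$ be the open set of those $\xi$ for which $\exp_q(s\xi)$ crosses $P$ with normalized future tangent in $\calK$. The crossing is unique and transverse, so it occurs at a parameter $s(\xi)$ depending smoothly on $\xi$. Let $\Phi(\xi)$ be its $x$-coordinate. A signal from $x$ determines a vector $\xi=-c'(L)/\lambda\in\bbS'$ with
\[
\Phi(\xi)=x,\qquad s(\xi)=\lambda L .
\]

At this $\xi$, the differential of $\xi\mapsto\exp_q(s(\xi)\xi)$ sends an orthonormal basis to vectors in $T_zP\cap X^\perp$. They agree mod $X$ with Jacobi fields $J_i$ as in (B), so they have the same Gram matrix. The plane $T_zP\cap X^\perp$ is close to $T_p\Sigma$, so $dx$ is uniformly bounded on it. The signal is achronal, so it has no interior point conjugate to $q$. Thus (B) gives $|\det D\Phi(\xi)|\le C(\lambda L)^m$. By the area formula, for every $\ell>0$ the points of $B$ having a signal with $\lambda L\le\ell$ lie in a set of measure at most $C\ell^m|\bbS|$.

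\smallskip\noindent{\it Step 4: Conclusion.}
Choose $\lambda_0>0$ with $C(\lambda_0m/\kappa)^m|\bbS|\le a$. By \eqref{eq:short}, \eqref{eq:red} and Step~3, the set $E_\tau\cap\{G_\tau\le\lambda_0\}$ has measure at most $a$. Hence $G_\tau>\lambda_0$ on a set of measure at least $a$. By Fatou's lemma, the nondecreasing function $\tau\mapsto\int_Bu_\tau\,dx$ has derivative at least $\lambda_0a$ for almost all large $\tau$. So it tends to $+\infty$, contradicting $u_\tau\le0$.
\qed

\medskip
To apply the theorem to a null geodesic we need an observer with the same past. We say that a future inextendible causal curve $\eta$ is \emph{future distant} if $d(p,\eta(s))\to\infty$ along the future end of $\eta$, for every $p\in I^-(\eta)$. \emph{Past distant} is defined time-dually. A \emph{future timelike ray} is a future inextendible timelike geodesic, with an initial point, all of whose segments are maximal.

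Part (2) of the next lemma is contained in a recent theorem of Heidenreich and Lange \cite{HL}, which also rests on the first variation formula. We include a short proof.

\begin{lem}\label{lem:distant}
Let $\eta$ be a future inextendible causal curve in a globally hyperbolic spacetime.
\begin{enumerate}
\item[(1)] If $\eta$ is future distant, then $I^-(\eta)=I^-(\gamma)$ for some observer $\gamma$.
\item[(2)] If every future timelike ray has infinite length, then $\eta$ is future distant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\{o_j\}$ be dense in $I^-(\eta)$, and put $p_1=o_1$. Given $p_j\in I^-(\eta)$, choose $q\in\eta$ with $o_j\ll q$ and $d(p_j,q)>1$. Then choose $p_{j+1}\ll q$ so close to $q$ that $o_j\ll p_{j+1}$ and $d(p_j,p_{j+1})>1$. Joining the points $p_j$ by maximal geodesics gives $\gamma$.

(2) Suppose instead that $d(p,\cdot)\le D$ on $\eta$ for some $p\in I^-(\eta)$. Let $\alpha:[0,a]\to I^-(\eta)$ be a unit speed future timelike geodesic starting at $p$. Let $q_j\in I^+(\alpha(a))$ run out along $\eta$, and put $d_j(s)=d(\alpha(s),q_j)$. Each $d_j$ is decreasing, with values in $(0,D]$. So there is a point of differentiability $s_j\in(0,a)$ with $-d_j'(s_j)\le2D/a$.

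Let $X_j$ be the unit initial tangent of a maximal geodesic from $\alpha(s_j)$ to $q_j$. Moving its initial point backward along $\alpha$, the first variation formula gives $-\la X_j,\alpha'(s_j)\ra\le-d_j'(s_j)\le2D/a$. Along a subsequence, therefore, $X_j$ converges to a unit timelike vector $X$, and $d_j(s_j)\to\ell\le D$. If $\exp(\ell X)$ existed, the points $q_j$ would converge to it; but they leave every compact set. So the geodesic with initial tangent $X$ becomes inextendible within length $\ell$. As a limit of maximal segments it is a timelike ray, contrary to hypothesis.
\end{proof}

\section{The null splitting theorem}

We can now state the main result.

\begin{thm}\label{th:split}
Let $M$ be a globally hyperbolic, timelike geodesically complete spacetime obeying the null energy condition. Then every null line in $M$ is contained in a smooth closed achronal totally geodesic null hypersurface.
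\end{thm}

By Lemma~\ref{lem:distant}(2) and its time dual, this is a special case of the following theorem. In particular it suffices that all future and past timelike rays have infinite length.

\begin{thm}\label{th:general}
Let $\eta$ be a null line in a spacetime $M$ obeying the null energy condition. Suppose that at least one of the conditions
\begin{enumerate}
\item[(F1)] the generators of $\p I^-(\eta)$ are future complete,
\item[(F2)] $M$ is globally hyperbolic and $\eta$ is future distant,
\end{enumerate}
holds, and that at least one of their time duals \textup{(P1)}, \textup{(P2)} holds. Then $\p I^-(\eta)$ and $\p I^+(\eta)$ have a common component $S$ containing $\eta$, and $S$ is a smooth closed achronal totally geodesic null hypersurface.
\end{thm}

\begin{rem}
The case (F1), (P1) is Galloway's theorem, in the sharpened form given in \cite[Remark 4.2]{G2}. Condition (F2) implies neither (F1) nor the future completeness of $\eta$, even under the strong energy condition; see Remark~\ref{rem:F2}.
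\end{rem}

\noindent{\it Proof of Theorem \ref{th:general}.}
Put $S_1=\p I^-(\eta)$ and $S_2=\p I^+(\eta)$. These are closed achronal sets containing $\eta$. As shown in the proof of \cite[Theorem 4.1]{G2}, in any spacetime they are $C^0$ future and past null hypersurfaces, respectively.

We claim that $S_1$ has $\theta\ge0$ in the contact sense. Under (F2) this follows from Lemma~\ref{lem:distant}(1) and Theorem~\ref{th:area}. Under (F1) it follows from Lemma~\ref{lem:support} and \cite[Lemma 4.2]{G2}. The latter states that, given the null energy condition, an achronal $C^0$ future null hypersurface with future complete generators has $\theta\ge0$ in the support sense. Time-dually, $S_2$ has $\theta\le0$ in the contact sense.

Since $\eta$ is achronal, the open sets $I^\pm(\eta)$ are disjoint. So $S_2$ does not meet $I^-(\eta)$, and it lies to the future side of $S_1$ near every common point. By Theorem~\ref{th:max}, the closed set $S_1\cap S_2$ is open in both $S_1$ and $S_2$, and it is a smooth null hypersurface with $\theta=0$. Let $S$ be its component containing $\eta$. The second equation in \eqref{eq:ray} gives $b=0$ on $S$.
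\qed

\medskip
We give two applications. Bartnik \cite{Ba} conjectured that a globally hyperbolic, timelike geodesically complete spacetime, with compact Cauchy surfaces and obeying the strong energy condition, splits isometrically as $(\bbR\times V,-dt^2+g_V)$. The \emph{null generic condition} requires each inextendible null geodesic to have a point at which the endomorphism $R$ in \eqref{eq:ray} is nonzero.

\begin{cor}\label{cor:bartnik}
A spacetime satisfying the hypotheses of Bartnik's conjecture either splits or contains a smooth closed achronal totally geodesic null hypersurface. In particular, the conjecture holds under the null generic condition.
\end{cor}

\begin{proof}
A globally hyperbolic spacetime with compact Cauchy surfaces contains a timelike line or a null line; see, e.g., \cite[\S3]{GLO}. In the first case it splits, by Eschenburg's theorem \cite{E} for globally hyperbolic, timelike complete spacetimes obeying the strong energy condition. In the second case Theorem~\ref{th:split} applies, and \eqref{eq:ray} shows that $R=0$ along the line.
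\end{proof}

A \emph{closed trapped surface} is a compact surface $\Sigma$ without boundary such that $\theta_\Sigma(K)<0$ for every future null normal $K$. Under the hypotheses of the next corollary, Penrose \cite{P} proved null geodesic incompleteness.

\begin{cor}\label{cor:penrose}
Let $M$ be a globally hyperbolic spacetime with a noncompact Cauchy surface, obeying the null energy condition. If $M$ contains a closed trapped surface $\Sigma$, then it contains a future timelike ray of finite length. In particular, $M$ is future timelike geodesically incomplete.
\end{cor}

\begin{proof}
As in Penrose's proof, $\p J^+(\Sigma)$ is not compact, for otherwise it would project along a timelike flow onto the Cauchy surface. Each of its points is reached by a normal null geodesic from $\Sigma$ lying in $\p J^+(\Sigma)$. Taking a limit of initial directions for a divergent sequence of such points, we obtain a future inextendible null geodesic $\eta\subset\p J^+(\Sigma)$ starting at some $p\in\Sigma$.

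Now $\eta\subset\p I^-(\eta)$ and $\Sigma\cap I^-(\eta)=\emptyset$, so $\Sigma$ touches $\p I^-(\eta)$ from the future at $p$. If all future timelike rays had infinite length, Lemma~\ref{lem:distant} and Theorem~\ref{th:area} would give $\theta_\Sigma(\eta'(0))\ge0$. This is a contradiction.
\end{proof}

\section{Null lines without splitting}

Global hyperbolicity cannot be dropped from Theorem~\ref{th:split}. Consider the four-dimensional Schwarzschild metric of negative mass,
\[
-N\,dt^2+N^{-1}dr^2+r^2d\Omega^2,\qquad N=1+2/r,\quad r>0 .
\]
A unit timelike geodesic with energy $E$ and angular momentum $J$ satisfies $\dot r^2=E^2-N(1+J^2/r^2)$. So $r$ stays away from $0$, the derivatives $\dot r$ and $\dot t$ are bounded, and the geodesic is complete. The function $u=t-\int dr/N$ increases strictly along future timelike curves, so each outgoing radial null geodesic is a null line. The endomorphism $R$ vanishes only for the radial null directions. Hence a totally geodesic null hypersurface through such a line would lie locally in a level set of $u$. But these level sets have $\theta\ne0$.

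The more delicate question is whether, in a globally hyperbolic spacetime, it is enough that the null line itself be complete. For timelike lines, under the strong energy condition, this is enough \cite{G1}. For null lines it is not.

\begin{thm}\label{th:example}
For every $n\ge3$ there is a smooth globally hyperbolic spacetime, diffeomorphic to $\bbR^n$, with a complete null line $\eta$, such that $\ric(X,X)>0$ for every nonzero causal vector $X$ not tangent to $\eta$. This spacetime obeys the strong energy condition and contains no totally geodesic null hypersurface.
\end{thm}

The last sentence follows from the first, by continuity and \eqref{eq:ray}. The example is invariant under a flow of homotheties which translates $\eta$.

\subsection{A family of metrics}
Let $(u,v,y)\in\bbR\times\bbR\times\bbR^m$, and put $w=e^{2v}u$ and $x=e^vy$. For functions $h=h(w,x)$ and $\varphi=\varphi(w)$, consider
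\begin{equation}\label{eq:metric}
g=e^{-2\varphi}g_0,\qquad g_0=-2\,du\,dv+2H\,dv^2+|dy|^2,\qquad H=e^{-2v}h,
\end{equation}
with $\p_u$ future directed. Every future causal vector is a positive multiple of $\p_u$ or of a vector
\[
T=\p_v+e^{-v}a\cdot\p_y+e^{-2v}\big(h+\tfrac12\beta\big)\p_u,\qquad a\in\bbR^m,\quad\beta\ge|a|^2 .
\]
We have $g_0(T,T)=-e^{-2v}(\beta-|a|^2)$, as well as $Tx=x+a$ and $Tw=2w+h+\frac12\beta$.

The nonzero components of the Ricci tensor of $g_0$ are
\[
R_{uv}=-H_{uu},\qquad R_{vi}=-H_{ui},\qquad R_{vv}=2HH_{uu}-\Delta_yH .
\]
Write $\nabla$ and $\Delta$ for the Euclidean operators in $x$. With respect to $g_0$ one computes
\begin{gather*}
\operatorname{Hess}w(T,T)=2Tw+(1+h_w)\beta+(x+2a)\cdot\nabla h,\\
g_0(dw,dw)=-2e^{2v}(2w+h),\qquad\Box w=-2e^{2v}(2+h_w).
\end{gather*}
The formula for a conformal change of metric then gives
\begin{equation}\label{eq:ric}
\ric(T,T)=-Q[h]+mN_1+2(\beta-|a|^2)N_2,
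\end{equation}
where
\begin{align*}
Q[h]&=\Delta h+2a\cdot\nabla h_w+\beta h_{ww},\\
N_1&=(\varphi''+\varphi'^2)(Tw)^2+\varphi'\big(2Tw+(1+h_w)\beta+(x+2a)\cdot\nabla h\big),\\
N_2&=(\varphi''-m\varphi'^2)(2w+h)+\varphi'(2+h_w).
\end{align*}
Also $\ric(\p_u,\p_u)=me^{4v}(\varphi''+\varphi'^2)$.

\begin{lem}\label{lem:causal}
Let $\psi(x)$ be smooth, with $\psi(0)=0$ and $|\nabla\psi|\le C|x|$. Consider the metric \eqref{eq:metric} on $M=\{w<\psi(x)+\frac14\}$. Suppose that $|h_w|\le1$ on $M$ and that
\[
\calE:=2\psi+h(\psi,x)-x\cdot\nabla\psi-\tfrac12|\nabla\psi|^2\ge0 .
\]
Then $M$ is globally hyperbolic, and the curve $\eta=\{u=0,\ y=0\}$ is achronal.
\end{lem}

\begin{proof}
Put $z=w-\psi(x)$. Then $\p_uz>0$ and
\[
Tz=\calE+2z+h(w,x)-h(\psi,x)+\tfrac12(\beta-|a|^2)+\tfrac12|a-\nabla\psi|^2 .
\]
So $Tz\ge2z-|z|+\frac12|a-\nabla\psi|^2$, with strict inequality when $T$ is timelike. Since $|Tx|\le C|x|+\frac12+\frac12|a-\nabla\psi|^2$, every future causal curve satisfies
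\[
\dot v\ge0,\qquad\dot z\ge(2z-|z|)\dot v,\qquad|\dot x|\le C(1+|x|+|z|)\dot v+\dot z .
\]
In particular $z$ is nondecreasing once it is nonnegative. A future timelike curve starting on $\{z=0\}$ enters $\{z>0\}$ and remains there. Hence $\eta\subset\{z=0\}$ is achronal.

There are no closed causal curves, since a causal curve on which $v$ is constant is tangent to $\p_u$. On the causal curves from $p$ to $q$, the function $v$ is bounded, $z\le\max(0,z(q))<\frac14$, and $z\ge-|z(p)|e^{3(v(q)-v(p))}$. By Gronwall's inequality $x$ is uniformly bounded on them as well. The same inequalities then bound the total variations of $v$, $z$ and $x$. Thus these curves lie in a compact subset of $M$ and have uniformly bounded Euclidean length. By the limit curve theorem, $J^+(p)\cap J^-(q)$ is compact. Together with causality, this is global hyperbolicity \cite{BS}.
\end{proof}

\subsection{The example}
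Let $\delta>0$ be small, and define
\[
\rho=1-w,\quad\chi=1-\rho^{-\delta},\quad\lambda=\delta^{3/2}(\chi+3\delta),\quad\omega(t)=\sqrt{1+t^2}-1 .
\]
Determine $\varphi$ by $\varphi(0)=0$ and $\varphi'=\lambda/\rho$. Let $h=-\delta^2\Psi+h_1+h_2$, where
\[
\Psi=\omega(w)+\omega\big(|x|^2+\omega(w)\big),\qquad h_1=\Gamma\delta\rho\chi^2,\qquad h_2=6\delta^{5/2}w|x|^2\zeta(w,x).
\]
Here $\Gamma=20(1-2^{-1/80})^{-2}$, and $0\le\zeta\le1$ is a fixed smooth function, equal to $1$ near the origin and supported in $\{|x|^2+w^2<1\}$. Finally, with $\sigma=|x|^2$, put
\[
\psi=-\tfrac12\sigma\nu(\sigma),\qquad\nu=\delta\Big(\frac\sigma{1+\sigma}+1-(1+\sigma)^{-40\delta}\Big).
\]

The terms have the following roles. The term $-\delta^2\Psi$ supplies positive Ricci curvature off $\eta$, but it lets causal curves overtake $\eta$. The term $h_1$ delays those curves. The conformal factor repairs the damage that $h_1$ does to the energy condition, and $h_2$ cancels its first order effect along $\eta$.

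\medskip\noindent{\it Proof of Theorem \ref{th:example}.}
Let $M=\{w<\psi(x)+\frac14\}$, which is diffeomorphic to $\bbR^n$, and let $\eta=\{u=0,\ y=0\}$. Since $h$, $dh$ and $\varphi$ vanish on $\eta$, it is a null geodesic with affine parameter $v\in\bbR$. So it is complete.

Below, $c$ and $C$ denote positive constants independent of $\delta$, and $\delta$ is taken sufficiently small. On $M$ we have $\rho>\frac34$ and $\delta|x|^2\le C\rho$. It follows that
\begin{equation}\label{eq:hbounds}
|h|\le C\delta\rho,\qquad|h_w|\le C\delta,\qquad|\nabla h|\le C\delta^2|x| .
\end{equation}
Moreover $-\delta/3\le\chi\le\min(1,\delta\log\rho)$. Writing $\lambda_1=\rho\,d\lambda/d\rho=\delta^{5/2}\rho^{-\delta}$, we get
\begin{equation}\label{eq:lbounds}
0<\lambda_1\le\tfrac43\delta^{5/2}\le\tfrac12\lambda,\qquad\lambda\le2\delta^{3/2},\qquad\lambda/\rho\le C\delta^{5/2}.
\end{equation}
In particular $\varphi''=(\lambda-\lambda_1)/\rho^2>0$, so $\ric(\p_u,\p_u)>0$.

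\smallskip\noindent{\it Step 1: Causality.}
We check the hypotheses of Lemma~\ref{lem:causal}. We have $\nabla\psi=-(\nu+\sigma\nu')x$, so
\[
\calE=h(\psi,x)+\sigma^2\nu'-\tfrac12\sigma(\nu+\sigma\nu')^2 .
\]
Put $\bar\sigma=\min(\sigma,1)$. If $40\delta\le1$, then
\[
0\le\nu\le2\delta\bar\sigma,\qquad20\delta^2\bar\sigma(1+\sigma)^{-40\delta}\le\sigma\nu'\le2\delta\bar\sigma .
\]
So $|\nabla\psi|\le|x|$ and $|\psi|\le\delta\sigma\bar\sigma$. At $w=\psi$ we have $\Psi\le2|\psi|+\omega(\sigma)\le(1+2\delta)\sigma\bar\sigma$ and $|h_2|\le6\delta^{7/2}\sigma\bar\sigma$. Hence
\[
\calE\ge h_1(\psi)+10\,\delta^2\sigma\bar\sigma\big(2(1+\sigma)^{-40\delta}-1\big).
\]
This is nonnegative when $(1+\sigma)^{40\delta}\le2$. In the opposite case $\sigma\ge1$ and $\nu\ge\delta$. Then at $w=\psi$ we have $\rho\ge\delta(1+\sigma)/2$, and so $\rho^\delta\ge(\delta/2)^\delta2^{1/40}\ge2^{1/80}$. By the choice of $\Gamma$, this gives $h_1(\psi)\ge10\delta^2\sigma$, and again $\calE\ge0$. So $M$ is globally hyperbolic and $\eta$ is a null line.

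\smallskip\noindent{\it Step 2: Curvature where $|x|^2+w^2\le1$.}
Put $k=|x|^2+\omega(w)$. Using $\omega''>0$ and $\beta\ge|a|^2$, we find, on all of $M$,
\begin{align}\label{eq:Q}
Q[\Psi]&\ge\omega''(w)\beta+2m\,\omega'(k)+\omega''(k)\,|\nabla k+k_wa|^2\notag\\
&\ge\omega''(w)\beta+c\min(1,|x|^2+w^2).
\end{align}
Let $Y=|x|^2+w^2+\beta$. In the present region $Q[\Psi]\ge cY$ and $h=O(|x|^2+w^2)$. Also $\varphi'$ and $\varphi''$ are $O(\delta^{5/2})$, with $\varphi'(0)=3\delta^{5/2}$. Discarding the nonnegative first term of $N_1$, we obtain
\[
mN_1+2(\beta-|a|^2)N_2\ge12m\,\delta^{5/2}w-C\delta^{5/2}Y .
\]
On the other hand,
\[
Q[h_1]=O(\delta^3\beta),\qquad Q[h_2]=12m\,\delta^{5/2}w+O(\delta^{5/2}Y).
\]
The terms linear in $w$ cancel in \eqref{eq:ric}, leaving
\[
\ric(T,T)\ge(c\delta^2-C\delta^{5/2})Y .
\]
This is positive unless $Y=0$, that is, unless $T$ is tangent to $\eta$.

\smallskip\noindent{\it Step 3: Curvature where $|x|^2+w^2\ge1$.}
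Here $h_2=0$, and $Q[\Psi]\ge c$ by \eqref{eq:Q}. Put $A=\beta/\rho$ and $Z=2+Tw/\rho$. By \eqref{eq:hbounds},
\[
Z=2/\rho+A/2+O(\delta),\qquad\text{and hence}\qquad Z^2\ge A^2/8-C\delta^2 .
\]
Again by \eqref{eq:hbounds},
\[
N_1=(\lambda-\lambda_1+\lambda^2)(Z-2)^2+\lambda\big(2(Z-2)+A+O(\delta)(1+A)\big).
\]
Now $(Z-2)^2+2(Z-2)+A=Z^2-4/\rho+O(\delta)$, and $(Z-2)^2\le\frac32Z^2+12$. So \eqref{eq:lbounds} gives
\[
N_1\ge\tfrac14\lambda Z^2-C\delta\lambda A-C\delta^{5/2}\ge\tfrac1{32}\lambda A^2-C\delta\lambda A-C\delta^{5/2}.
\]
Next,
\[
\rho N_2=2\lambda_1+2(\lambda-\lambda_1)/\rho+O(\delta\lambda)\ge-C\delta\lambda ,
\]
so the last term of \eqref{eq:ric} is at least $-C\delta\lambda A$. Finally, $\rho\,d\chi/d\rho=\delta(1-\chi)$ gives $\rho|h_1''|\le C\delta^2(|\chi|+\delta)\le C\delta^{1/2}\lambda$. Thus $|Q[h_1]|\le C\delta^{1/2}\lambda A$. Altogether,
\[
\ric(T,T)\ge c\delta^2+\lambda\big(\tfrac1{32}A^2-C\delta^{1/2}A\big)-C\delta^{5/2}.
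\]
The middle term is at least $-C\delta\lambda\ge-C\delta^{5/2}$. So $\ric(T,T)>0$, which completes the proof.
\qed

\begin{rem}\label{rem:F2}
The family \eqref{eq:metric} also separates (F2) from (F1). Take $\varphi=0$ and $\psi=0$, and let $h=h(w)$ be smooth and concave, with $h=-w$ for $w\ge-1$ and $h'=1$ for $w\le-2$. By \eqref{eq:ric} the strong energy condition holds, and by Lemma~\ref{lem:causal} the spacetime is globally hyperbolic with null line $\eta$. The generators of $\{u=0\}$, including $\eta$, have affine parameter $-e^{-v}$, so they are future incomplete.

For $w<0$ we have $2w+h\le w$. So from any point with $u<0$, a timelike curve reaches the region where $w$ is very negative and $H=u+O(e^{-2v})$. There it can keep $u$ constant, move to $y=0$, and wait for an arbitrarily long proper time. It can then reach $\eta$ along $\p_u$. Hence $I^-(\eta)=\{u<0\}$, and (F2) holds although (F1) fails.
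\end{rem}

The spacetimes in Theorem~\ref{th:example} are not Ricci flat. We do not know whether a complete null line in a globally hyperbolic vacuum spacetime must lie in a totally geodesic null hypersurface.

\end{document}
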